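# The maximal genus of a curve in an abelian variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge 3$ and all large $d$, we determine the maximal genus of a curve of degree $d$ which generates a polarised abelian variety of dimension $n$, and we classify the extremal curves. This gives the optimal form, in large degree, of a Castelnuovo-type bound of Debarre. We also divide by about four the leading term of a bound of Pareschi and Popa, which is asymptotically the best possible. The proofs rest on new lower bounds for the degree of subvarieties.

## 1. Introduction

All varieties are complex, reduced and irreducible. Let $A$ be an abelian variety of dimension $n$, polarised by an ample line bundle $L$. The degree of a subvariety $X$ of dimension $k$ is $\deg_L X=L^k\cdot X$. We set $\chi(L)=L^n/n!$, so that $L$ is principal when $\chi(L)=1$. A principal polarisation is *indecomposable* if it is not a product, that is, if its theta divisor is irreducible.

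We say that $X$ *generates* $A$ if no translate of a proper abelian subvariety contains it. It is *geometrically non-degenerate* if its image in every quotient $B$ of $A$ has dimension $\min(k,\dim B)$. The arithmetic genus of a curve $C$ is denoted by $p_a(C)$; it is at least the geometric genus.

Castelnuovo found the maximal genus of a non-degenerate curve of given degree in a projective space, and showed that the extremal curves of large degree lie on surfaces of minimal degree (see [ACGH85, Chapter III]). The refinement of this theory initiated by Halphen has been developed, among others, in [Har80] and [CCD93].

The corresponding problem for abelian varieties asks for the maximal genus of a generating curve of degree $d$. Debarre [Deb94] proved an upper bound for the geometric genus with leading term
$$\frac{2d^2}{n-1}.$$
For indecomposable principal polarisations, Pareschi and Popa [PP08] obtained a bound with leading term
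$$\frac{d^2}{2n},$$
and they observed that it is not optimal for $n\geq 3$. As far as we know, the optimal leading term has not been determined in either setting.

In this paper we solve the problem for all large $d$. The role of the rational normal scrolls is played by the following surfaces.

**Definition 1.1.** A surface $S\subset A$ is *of product type* if $(A,L)$ is the product, as a principally polarised variety, of the Jacobian of a smooth curve $\Gamma$ of genus $n-1$ and of an elliptic curve $E$, and $S=\Gamma\times E$ for an Abel–Jacobi embedding of $\Gamma$.

Write $d-1=2m(n-1)+\varepsilon$ with $0\le\varepsilon<2(n-1)$, and set
$$\pi(d,n)=m(m+1)(n-1)+(m+1)\varepsilon+1 .$$
The leading term of $\pi(d,n)$ is $d^2/4(n-1)$. Our main result is the following.

**Theorem 1.2.** *For every $n\geq 3$ there is an integer $d_0(n)$ with the following property. Let $(A,L)$ be a polarised abelian variety of dimension $n$, and let $C$ be a curve of degree $d\ge d_0(n)$ which generates $A$. Then*
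$$p_a(C)\le \pi(d,n).$$
*If equality holds, then $L$ is principal and $C$ lies on a surface of product type. For every $d\geq d_0(n)$, equality is attained by smooth curves.*

The numerical classes of the extremal curves are given in Lemma 2.4. In the setting of Pareschi and Popa there are no surfaces of product type, and we gain a further factor close to two.

**Theorem 1.3.** *Let $n\ge3$ and let $L$ be an indecomposable principal polarisation. Every curve $C$ of degree $d$ which generates $A$ satisfies*
$$p_a(C)\le \frac{d^2}{8n-12}+c(n)\,d .$$
*The denominator cannot be replaced by any number larger than $8n-8$, and for $n=3$ it is optimal.*

The examples which show this contain an elliptic curve. When the endomorphism algebra is a field, the denominator becomes quadratic in $n$, and it also grows with the degree of the ambient variety.

**Theorem 1.4.** *Let $n\geq 3$ and assume that $\mathrm{End}(A)\otimes\mathbb Q$ is a field. Every curve $C\subset A$ of degree $d$ satisfies*
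$$p_a(C)\le \frac{d^2}{2n(n-1)\,\chi(L)^{2/n}}+c(n,\chi(L))\,d .$$
*The constant $2n(n-1)$ is optimal for every $n$.*

By Albert's classification, the hypothesis holds for every simple abelian variety of odd squarefree dimension.

We deduce these theorems from two lower bounds for the degree. The first is an analogue for surfaces of the Matsusaka–Ran criterion.

**Theorem 1.5.** *Let $n\ge 3$, let $L$ be principal and let $S$ be a surface which generates $A$.*

1. *We have $\deg_LS\ge 2n-2$, with equality if and only if $S$ is of product type.*
2. *If $L$ is indecomposable, then $\deg_LS\ge 4n-6$.*

**Theorem 1.6.** *Assume that $\mathrm{End}(A)$ is commutative. Every geometrically non-degenerate subvariety $X$ of dimension $k\geq 1$ satisfies*
$$\deg_LX\ \ge\ \frac{n!}{(n-k)!}\,\chi(L)^{k/n}.$$

For $k=1$ this inequality is due to Debarre [Deb94], and it holds on every abelian variety. Subvarieties of minimal cohomology class, studied in [Ran81] and [Deb95], give equality.

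Three points are not settled here. The threshold $d_0(n)$ is effective but very large, and we do not determine the maximal genus below it. For $n\ge4$ we do not close the gap between $8n-12$ and $8n-8$ in Theorem 1.3. Finally, Theorem 1.4 does not cover simple abelian varieties with a non-commutative endomorphism ring.

To prove Theorem 1.5 we cut $S$ with a theta divisor and apply Castelnuovo's count of conditions to the Gauss image of the resulting curve. The holomorphic $2$-forms contribute a second term of the same size. To prove Theorem 1.6 we split the class of $L$ into $n$ terms of rank one over $\overline{\mathbb Q}$. The degree of $X$ then becomes a sum of $\binom nk$ positive partial degrees, as it would in a product of elliptic curves, and we bound their product arithmetically.

Section 2 collects some facts on degrees and genera, and reduces the bounds for curves to bounds for surfaces. Theorems 1.5 and 1.6 are proved in Sections 3 and 4. In Section 5 we prove the genus bounds; for Theorem 1.2 we first treat principal polarisations and then pass to the general case by an isogeny.

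## 2. Preliminaries

We refer to [BL04] for the standard theory of abelian varieties. Given a surface $S\subset A$, we denote by $f:\tilde S\to A$ a desingularisation of $S$ followed by the inclusion, and by $\mathrm{Stab}\,S$ the group of translations preserving $S$.

A subvariety generates $A$ if and only if the holomorphic $1$-forms of $A$ pull back injectively to its desingularisation. By conjugation, this is equivalent to the injectivity of the pull-back on $H^1(A,\mathcal O_A)$.

We shall use three elementary remarks.

**(a)** The degree of a surface is even, because $c_1(L)^2/2$ is an integral class.

**(b)** If $S$ contains uncountably many translates of elliptic curves, then $\mathrm{Stab}\,S$ is infinite. Indeed, $A$ has countably many abelian subvarieties, so $S$ contains infinitely many translates of one elliptic curve $E$, and then $S+E=S$.

**(c)** If $S$ generates $A$ and $C\subset\tilde S$ is a curve with $C^2>0$, then $f(C)$ generates $A$. Indeed, suppose that a quotient map $A\to B$ contracts $f(C)$. The pull-back $N$ to $\tilde S$ of an ample class of $B$ is nef and $N\cdot C=0$. By the Hodge index theorem $N$ is numerically trivial, so $S$ is contracted and $B=0$.

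### 2.1. Degrees

We recall the known results on curves; see [Deb94] for the inequality, and [Ran81], [Col84] for the second statement.

**Lemma 2.1.** *Let $\Gamma$ be a curve which generates $A$. Then $\deg_L\Gamma\ge n\,\chi(L)^{1/n}$. If $\deg_L\Gamma=n$, then $\Gamma$ is smooth and it is an Abel–Jacobi curve in its Jacobian $(A,L)$.*

By homogeneity, the inequality also holds for ample classes with rational coefficients. The lemma shows in particular that a curve of degree one is a translate of an elliptic curve.

**Lemma 2.2.** *Theorem 1.5 holds when $\mathrm{Stab}\,S$ is infinite.*

*Proof.* Since $S$ generates $A$ and $n\geq 3$, the identity component of $\mathrm{Stab}\,S$ is an elliptic curve $E$. Let $e=\deg_LE$ and let $E^\perp$ be the complementary abelian subvariety. Denote by $p:A\to A/E^\perp$ and $q:A\to A/E$ the projections. There are ample rational classes $L_1,L_2$ such that, numerically,
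$$L\equiv p^*L_1+q^*L_2 .$$
We have $(p^*L_1)^2=0$ and $p^*L_1\cdot E=e$. Hence $n!=L^n=ne\,L_2^{n-1}$, that is, $\chi(L_2)=1/e$.

Now $S=q^{-1}(\Gamma)$ for a curve $\Gamma$ which generates $A/E$, and
$$\deg_LS=2e\,(L_2\cdot\Gamma).\tag{2.1}$$
Lemma 2.1 gives
$$\deg_LS\ge 2(n-1)\,e^{1-\frac1{n-1}}\geq 2(n-1).$$
If $\deg_LS=2(n-1)$, then $e=1$, so $(A,L)$ is the polarised product of $E^\perp$ and $E$. Moreover $L_2\cdot\Gamma=n-1$, and $S$ is of product type by Lemma 2.1. The converse follows from (2.1).

If $L$ is indecomposable, then $e\ge2$ and
$$\deg_LS\ge 4(n-1)\,2^{-\frac1{n-1}}\ge 4(n-1)-4\log2>4n-7. \qquad\square$$

### 2.2. Genera

We first compare a curve with its image under an isogeny.

**Lemma 2.3.** *Let $\phi:A\to A'$ be an isogeny, let $C\subset A$ be a curve, and let $\nu$ be the degree of $C\to C'=\phi(C)$. Then*
$$p_a(C)-1\le\nu\,(p_a(C')-1).$$
*If $\nu=1$ and equality holds, then $C\to C'$ is an isomorphism.*

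*Proof.* The stabiliser $G$ of $C$ in $\ker\phi$ has order $\nu$. The map $C\to C/G$ is étale, so $p_a(C)-1=\nu(p_a(C/G)-1)$. The map $C/G\to C'$ is finite and birational, so $p_a(C/G)\le p_a(C')$, with equality only if it is an isomorphism. $\square$

On a surface $\Gamma\times E$ of product type, let $F_1$ and $F_2$ be the classes of $\{x\}\times E$ and $\Gamma\times\{y\}$.

**Lemma 2.4.** *A curve $C$ of degree $d$ on a surface of product type satisfies $p_a(C)\le\pi(d,n)$. Equality holds if and only if*
$$C\equiv\bigl(d-(n-1)a\bigr)F_1+aF_2,$$
*where $a=m+1$, or $a=m$ and $\varepsilon=0$. For every $d\ge 6n-5$, equality is attained by a smooth curve which generates $A$.*

*Proof.* The restriction of $L$ has class $(n-1)F_1+F_2$, and the canonical class is $(2n-4)F_1$. Put $a=C\cdot F_1$ and $b=C\cdot F_2$, so that $d=(n-1)a+b$. By the Hodge index theorem $C^2\le 2ab$, with equality exactly when $C\equiv bF_1+aF_2$. By adjunction,
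$$p_a(C)-1\le a(b+n-2)=a(d-1)-a(a-1)(n-1).$$
When $a$ is replaced by $a+1$, the right-hand side changes by $d-1-2a(n-1)$. Its maximum over the integers is therefore reached exactly at the stated values of $a$, and it equals $\pi(d,n)-1$.

If $d\ge6n-5$, then $m\ge3$. For $a=m+1$ we have $a\geq 4$ and $b\ge2(n-1)+1$. So the exterior product of a bundle of degree $b$ on $\Gamma$ and a bundle of degree $a$ on $E$ is very ample. A general member of its linear system is a smooth curve, and it generates $A$ by remark (c). $\square$

Expanding $(d-1)^2=(2m(n-1)+\varepsilon)^2$, we also find
$$\frac{(d-1)^2}{4(n-1)}\ \le\ \pi(d,n)-1\ \le\ \frac{(d-1)^2}{4(n-1)}+d.\tag{2.2}$$

The next lemma will provide the examples for Theorems 1.3 and 1.4.

**Lemma 2.5.** *A generating surface $S$ of degree $\sigma$ contains generating curves of arbitrarily large degree $d$ and of geometric genus greater than $d^2/2\sigma$.*

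*Proof.* For $t\ge3$, a general member of $f^*|L^{t}|$ is a smooth curve. It maps birationally onto a curve of degree $d=t\sigma$, which generates $A$ by remark (c). Some holomorphic $2$-form of $A$ is non-zero on $\tilde S$, so $K_{\tilde S}\cdot f^*L\ge0$. By adjunction the genus is at least $1+t^2\sigma/2$. $\square$

### 2.3. Bounds for surfaces imply bounds for curves

We use the following weak form of the Castelnuovo–Halphen bound.

**Theorem 2.6** ([Har80], [CCD93]). *For all integers $r,s\ge2$ there is an effective constant $c_0(r,s)$ with the following property. If a curve $C\subset\mathbb P^r$ of degree $D$ lies on no surface of degree less than $s$, then*
$$p_a(C)\le \frac{D^2}{2s}+c_0(r,s)\,D.$$

The references treat non-degenerate curves, with $s\ge r-1$ and $D$ large in terms of $r$ and $s$. To obtain the statement above, one works in the linear span of $C$, uses Castelnuovo's bound when $s$ is smaller, and uses $p_a(C)\le D^2/2$ when $D$ is bounded.

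**Proposition 2.7.** *Let $\sigma$ be a positive integer. If a curve $C\subset A$ of degree $d$ lies on no surface $S\subset A$ with $\deg_LS<\sigma$, then*
$$p_a(C)\le\frac{d^2}{2\sigma}+c_1d,$$
*where $c_1$ depends only on $n$, $\chi(L)$ and $\sigma$.*

*Proof.* Embed $A$ by $L^3$ in $\mathbb P^r$, where $r=3^n\chi(L)-1$. Its image has degree $\Delta=3^nn!\,\chi(L)$, so it is cut out, as a set, by hypersurfaces of degree at most $\Delta$. The curve $C$ has degree $3d$ in $\mathbb P^r$. After enlarging $c_1$, we may assume that $3d>9\sigma\Delta$.

Suppose that $C$ lies on a surface $\Sigma\subset\mathbb P^r$ of degree less than $9\sigma$. By Bézout's theorem, every hypersurface of degree at most $\Delta$ which contains $C$ also contains $\Sigma$. Hence $\Sigma\subset A$ and $\deg_L\Sigma<\sigma$, against the hypothesis. We can thus apply Theorem 2.6 with $s=9\sigma$ and $D=3d$. $\square$

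## 3. Surfaces of small degree

Throughout this section $n\ge3$, the polarisation is principal, and $S$ is a generating surface with finite stabiliser. We put $V=H^0(A,\Omega^1_A)$ and denote by $\rho$ the rank of
$$f^*:\textstyle\bigwedge^2V\longrightarrow H^0(\tilde S,K_{\tilde S}).$$
By conjugation, $\rho$ is also the rank of $f^*:H^2(A,\mathcal O_A)\to H^2(\tilde S,\mathcal O_{\tilde S})$.

### 3.1. A section by the theta divisor

The first lemma follows the classical proof of the inequality $p_g\ge2q-4$; compare [Bea82].

**Lemma 3.1.** *We have $\rho\ge2n-4$.*

*Proof.* Suppose first that the kernel of $f^*$ contains no non-zero decomposable form. Then its projectivisation misses the Grassmannian of planes in $V$, which has dimension $2n-4$. Hence $\rho\ge2n-3$.

Otherwise, the theorem of Castelnuovo and de Franchis gives a fibration $p:\tilde S\to B$ with connected fibres over a smooth curve, such that $U=V\cap p^*H^0(B,K_B)$ has dimension $u\ge2$. The space $U$ is the kernel of the restriction of $V$ to any smooth fibre $F$. So $f(F)$ generates a translate of an abelian subvariety of dimension $n-u$. Remark (b) gives $n-u\ge2$.

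Let $\eta_1,\dots,\eta_{n-u}$ be a basis of a complement of $U$ in $V$. Suppose that $\sum\beta_i\wedge\eta_i=0$ on $\tilde S$, with $\beta_i\in U$. Write $\beta_i=g_i(t)\,dt$ in a local coordinate $t$ on $B$. Then $\sum g_i(t)\eta_i$ vanishes on the general fibre $F_t$, so all the $g_i$ vanish. Therefore
$$\rho\ge u(n-u)\ge2(n-2).\qquad\square$$

Assume now that $L=\mathcal O_A(\Theta)$ is indecomposable. By Ein and Lazarsfeld [EL97], the divisor $\Theta$ is normal, so its singular locus has dimension at most $n-3$. Since $h^0(L)=1$ and ample bundles on $A$ have no higher cohomology, the restriction sequences to $\Theta$ give
$$H^0(\Theta,L)\cong H^1(A,\mathcal O_A),\qquad H^1(\Theta,L)\cong H^2(A,\mathcal O_A),\qquad H^1(\Theta,L^2)=0.\tag{3.1}$$
The space $H^0(\Theta,L)$ is spanned by the partial derivatives of the theta function. It defines the Gauss map
$$\gamma:\Theta_{\rm sm}\to\mathbb P^{n-1},$$
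which is dominant and generically finite because $\Theta$ is ample.

**Lemma 3.2.** *After replacing $S$ by a general translate, $D=f^*\Theta$ is a smooth connected curve with $f(D)\subset\Theta_{\rm sm}$. Moreover, $\gamma\circ f$ maps $D$ birationally onto a non-degenerate curve of degree $\deg_LS$ in $\mathbb P^{n-1}$.*

*Proof.* By Kleiman's theorem [Kle74], a general translate of $S$ misses the singular locus of $\Theta$, and $D$ is smooth. It is connected because it is nef and big. For a general translate, $D$ is not contained in the locus where $\tilde S\to S$ fails to be an isomorphism, so $D\to f(D)$ is birational.

Put $M=\mathcal O_D(D)$. The sequence $0\to\mathcal O_A\to L\to L|_\Theta\to0$ pulls back to $0\to\mathcal O_{\tilde S}\to\mathcal O_{\tilde S}(D)\to M\to0$. For $i=0,1$ we obtain a commutative square
$$\begin{array}{ccc}
H^i(\Theta,L)&\xrightarrow{\ \sim\ }&H^{i+1}(A,\mathcal O_A)\\
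\downarrow&&\downarrow\\
H^i(D,M)&\longrightarrow&H^{i+1}(\tilde S,\mathcal O_{\tilde S}).
\end{array}\tag{3.2}$$
For $i=0$ the right vertical arrow is injective, since $S$ generates $A$. So the left one is injective too, which means that $\gamma(f(D))$ lies in no hyperplane.

It remains to prove birationality; the degree of the image will then be $\deg M=\deg_LS$. Let $\Theta^0\subset\Theta_{\rm sm}$ be a dense open set on which $\gamma$ has finite fibres. The set
$$P=\{(y,y')\in\Theta^0\times\Theta^0 : y\ne y',\ \gamma(y)=\gamma(y')\}$$
has dimension at most $n-1$. Consider
$$Q=\{(y,y',a)\in P\times A : y,y'\in S+a\}.$$
If $y'-y\notin\mathrm{Stab}\,S$, the fibre of $Q$ over $(y,y')$ has dimension at most one. Over the other pairs it has dimension two. These pairs form a set of dimension at most $n-2$, because $\mathrm{Stab}\,S$ is finite and no non-zero translation preserves $\Theta$. Hence $\dim Q\le n$.

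So, for general $a$, only finitely many pairs of distinct points of $(S+a)\cap\Theta^0$ have the same Gauss image. Also, $S+a$ meets $\Theta\setminus\Theta^0$ in a finite set. Thus $\gamma\circ f$ is generically injective on $D$. $\square$

**Proposition 3.3.** *If $L$ is indecomposable, then $\deg_LS\ge\rho+2n-3$.*

*Proof.* Put $\delta=\deg_LS$ and keep the notation of Lemma 3.2 and its proof. Let $s\in H^0(\Theta,L)$ be general, and let $Z$ be the divisor of its pull-back to $D$. Multiplication by $s$ gives the exact sequence
$$H^0(D,M^2)\xrightarrow{\ \alpha\ }H^0(Z,M^2|_Z)\longrightarrow H^1(D,M)\xrightarrow{\ \beta\ }H^1(D,M^2).$$
Therefore
$$\delta=\operatorname{rank}\alpha+\dim\ker\beta .$$

The Gauss map identifies $Z$ with a general hyperplane section of $\gamma(f(D))$. By the general position theorem, this consists of $\delta$ points in linearly general position in $\mathbb P^{n-2}$. Such a set imposes at least $\min(\delta,2n-3)$ conditions on quadrics [ACGH85, Chapter III, §§1–2]. Hence
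$$\operatorname{rank}\alpha\ge\min(\delta,2n-3).$$

Since $H^1(\Theta,L^2)=0$ by (3.1), the image of $H^1(\Theta,L)$ in $H^1(D,M)$ lies in $\ker\beta$. By (3.2) with $i=1$, this image has dimension at least $\rho$. We conclude that
$$\delta\ge\min(\delta,2n-3)+\rho .$$
As $\rho>0$, the minimum must be $2n-3$. $\square$

### 3.2. The minimal degree

*Proof of Theorem 1.5.* By Lemma 2.2, we may keep the assumption that $\mathrm{Stab}\,S$ is finite.

If $L$ is indecomposable, Lemma 3.1 and Proposition 3.3 give $\deg_LS\ge4n-7$. The degree is even, so $\deg_LS\geq 4n-6$. This proves part 2.

For part 1 we show that $\deg_LS\ge2n$. We argue by induction on $n$, noting that the inequality $\deg_LS\ge2n-2$ is trivially true for $n=2$. If $L$ is indecomposable, we are done because $4n-6\ge2n$.

Otherwise $(A,L)=(A_1,L_1)\times(A_2,L_2)$, with $n_i=\dim A_i\ge1$. The projection $S_i$ of $S$ generates $A_i$, so it is a curve or a surface. Let $M_i$ be the pull-back of $L_i$ to $\tilde S$. It is nef, and
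$$\deg_LS=M_1^2+2M_1\cdot M_2+M_2^2 .$$
If $S_i$ is a surface, then $M_i^2\ge2(n_i-1)\ge2$ by induction. If $S_i$ is a curve, then its degree $d_i$ is at least $n_i$ by Lemma 2.1. Up to symmetry there are three cases.

- *Both $S_i$ are surfaces.* The Hodge index theorem gives $M_1\cdot M_2\ge2$, so $\deg_LS\ge2(n-2)+4=2n$.
- *$S_1$ is a curve and $S_2$ is a surface.* Then $M_1\equiv d_1F$, where $F$ is a general fibre of $\tilde S\to S_1$. The curve $f(F)$ has degree $M_2\cdot F$, and this is at least $2$ by remark (b). So $\deg_LS\ge4n_1+2(n_2-1)\ge2n$.
- *Both $S_i$ are curves.* Then $S=S_1\times S_2$, and $d_1,d_2\ge2$ because the stabiliser is finite. So $\deg_LS=2d_1d_2\ge2(d_1+d_2)\ge2n$. $\square$

## 4. A splitting of the polarisation

In this section $\mathrm{End}(A)$ is commutative, $L$ is any polarisation, and $X$ is geometrically non-degenerate of dimension $k$. We use the following property of such subvarieties, due to Ran [Ran81, Lemma II.12]:

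$(*)$ if $\omega_1,\dots,\omega_k$ are linearly independent holomorphic $1$-forms on $A$, then $\omega_1\wedge\dots\wedge\omega_k$ does not vanish identically on $X_{\rm sm}$.

### 4.1. The partial degrees

Put $H=H^1(A,\mathbb Q)$ and $\theta=c_1(L)\in\bigwedge^2H$. Let
$$\xi:\textstyle\bigwedge^{2k}H\to\mathbb Q$$
be integration over $X$. It takes integer values on integral classes.

The unit circle acts on $H\otimes\mathbb R$: the element $z$ acts as $z$ on $H^{1,0}$ and as $\bar z$ on $H^{0,1}$. Call this action $h$. The Hodge group $G$ is the smallest algebraic subgroup of $\mathrm{GL}(H)$, defined over $\mathbb Q$, whose real points contain the image of $h$. It fixes $\theta$ and $\xi$, since $h$ does. We recall three standard facts.

1. The group $G$ is connected and reductive, and its commutant in $\mathrm{End}(H)$ is the image of $\mathrm{End}(A)\otimes\mathbb Q$ [BL04, Chapter 17].
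2. In every irreducible summand of $H\otimes\mathbb C$, the weights of a maximal torus of $G$ have multiplicity one and form a single orbit under the Weyl group ([Del79, §1.3], [Ser79]).
3. There are a maximal torus $T\subset G$ defined over $\mathbb Q$ and an element $g\in G(\mathbb R)$ such that $g^{-1}Tg$ contains the image of $h$. This is Mumford's construction of points with complex multiplication [Mum69].

Since $\mathrm{End}(A)$ is commutative, the irreducible summands of $H\otimes\mathbb C$ are pairwise non-isomorphic by fact 1. By fact 2, two summands with a common weight would have the same highest weight. So $T$ has $2n$ distinct weights on $H\otimes\overline{\mathbb Q}$, and each weight space $H_\lambda$ is a line.

The class $\theta$ is fixed by $T$ and $\theta^n\neq0$. Hence the weights can be listed as $\pm\lambda_1,\dots,\pm\lambda_n$, and
$$\theta=\theta_1+\dots+\theta_n,\qquad 0\ne\theta_i\in H_{\lambda_i}\wedge H_{-\lambda_i}.$$
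Let $\mathcal I$ be the set of subsets of $\{1,\dots,n\}$ with $k$ elements. For $I\in\mathcal I$ we define the *partial degree*
$$c_I=\xi\Bigl(\bigwedge_{i\in I}\theta_i\Bigr)\in\overline{\mathbb Q}\subset\mathbb C .$$
As $\theta_i\wedge\theta_i=0$, we have
$$\deg_LX=k!\sum_{I\in\mathcal I}c_I .\tag{4.1}$$

**Lemma 4.1.** *Every $c_I$ is a positive real number.*

*Proof.* The lines $g^{-1}H_{\pm\lambda_i}$ are the weight spaces of the real torus $g^{-1}Tg$, which contains the image of $h$. So each of them is of type $(1,0)$ or $(0,1)$.

The real points of this torus commute with $h$ and fix $\theta$. They therefore preserve a positive definite Hermitian form, and they form a compact group. It follows that complex conjugation exchanges $g^{-1}H_{\lambda_i}$ and $g^{-1}H_{-\lambda_i}$.

Thus there is a basis $\omega_1,\dots,\omega_n$ of holomorphic $1$-forms such that $g^{-1}\theta_i=t_i\sqrt{-1}\,\omega_i\wedge\bar\omega_i$. The sum of these classes is $g^{-1}\theta=\theta$, which is ample, so all $t_i$ are positive. Since $g$ fixes $\xi$,
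$$c_I=\int_X\ \bigwedge_{i\in I}t_i\sqrt{-1}\,\omega_i\wedge\bar\omega_i .$$
The integrand is non-negative, and it is not identically zero by $(*)$. $\square$

### 4.2. The product of the partial degrees

The classes $\theta_i$ need not be integral, and we have no control on their denominators. These denominators do not affect the product of the $c_I$, because $\xi$ is invariant under $T$.

**Proposition 4.2.** *The product $\prod_{I\in\mathcal I}c_I$ is an integer multiple of $\chi(L)^{\binom{n-1}{k-1}}$.*

*Proof.* The Galois group of $\overline{\mathbb Q}/\mathbb Q$ permutes the weight spaces of $T$ and fixes $\theta$. So it permutes the $\theta_i$, and therefore the $c_I$. Hence the product is rational.

Let $K$ be a number field which splits $T$, and let $\mathcal O\subset K$ be the valuation ring of a finite place. It suffices to prove the divisibility in each such $\mathcal O$.

Choose a cocharacter of $T$ which separates the $2n$ weights. Let $e_1,\dots,e_{2n}$ be a basis of $H\otimes K$ consisting of eigenvectors, ordered so that their weights for this cocharacter are
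$$w_1<w_2<\dots<w_{2n}.$$
Put $i'=2n+1-i$, so that $w_{i'}=-w_i$.

The lattice $H^1(A,\mathbb Z)\otimes\mathcal O$ has a basis $b_1,\dots,b_{2n}$ adapted to the flag defined by the $e_j$. After rescaling the $e_j$, we have
$$b_j-e_j\in Ke_1+\dots+Ke_{j-1}.\tag{4.2}$$
After renumbering the $\theta_i$, we can write
$$\theta_i=a_i\,e_i\wedge e_{i'}\qquad(1\le i\le n)$$
with $a_i\in K^\times$.

By (4.2), $e_1\wedge\dots\wedge e_{2n}=b_1\wedge\dots\wedge b_{2n}$ generates $H^{2n}(A,\mathbb Z)\otimes\mathcal O$. On the other hand, $\theta_1\wedge\dots\wedge\theta_n=\theta^n/n!$ is $\chi(L)$ times a generator. So
$$a_1\cdots a_n\in\chi(L)\,\mathcal O^\times .\tag{4.3}$$

Now fix $I\in\mathcal I$. The vector $\bigwedge_{i\in I}(e_i\wedge e_{i'})$ has weight zero. By (4.2), it differs from $\bigwedge_{i\in I}(b_i\wedge b_{i'})$ by a sum of vectors of strictly negative weight. The form $\xi$ is invariant under $T$, so it vanishes on these vectors. Hence
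$$\xi\Bigl(\bigwedge_{i\in I}e_i\wedge e_{i'}\Bigr)=\xi\Bigl(\bigwedge_{i\in I}b_i\wedge b_{i'}\Bigr)\in\mathcal O,$$
that is, $c_I\in\bigl(\prod_{i\in I}a_i\bigr)\mathcal O$. Each index belongs to $\binom{n-1}{k-1}$ members of $\mathcal I$. Multiplying over all $I$ and using (4.3), we obtain the claim. $\square$

*Proof of Theorem 1.6.* By Lemma 4.1 and Proposition 4.2, the $c_I$ are positive and their product is at least $\chi(L)^{\binom{n-1}{k-1}}$. Formula (4.1) and the inequality between the arithmetic and geometric means give
$$\deg_LX\ \ge\ k!\binom nk\,\chi(L)^{\binom{n-1}{k-1}/\binom nk}=\frac{n!}{(n-k)!}\,\chi(L)^{k/n}.\qquad\square$$

## 5. The proof of the main theorems

We start with principal polarisations, for which we have a dichotomy valid in every degree.

**Theorem 5.1.** *Let $n\ge3$, let $L$ be principal, and let $C$ be a curve of degree $d$ which generates $A$. Then either $C$ lies on a surface of product type and $p_a(C)\le\pi(d,n)$, or*
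$$p_a(C)\le\frac{d^2}{4n}+c_2(n)\,d .$$

*Proof.* If $C$ lies on a surface of product type, we apply Lemma 2.4. Suppose it does not. Every surface of $A$ containing $C$ generates $A$, so it has degree at least $2n$ by Theorem 1.5 and remark (a). We conclude by Proposition 2.7 with $\sigma=2n$. $\square$

By (2.2), the second bound is strictly smaller than $\pi(d,n)$ when $d$ is large in terms of $n$. So the inequality of Theorem 1.2 and its equality statement hold for principal polarisations. We also see that, in every degree, a generating curve in a principally polarised variety satisfies
$$p_a(C)-1\le\frac{d^2}{4(n-1)}+c_3(n)\,d.\tag{5.1}$$

We now allow an arbitrary polarisation, keeping the threshold independent of $\chi(L)$.

*Proof of Theorem 1.2.* There are a principally polarised abelian variety $(A',L')$ and an isogeny $\phi:A\to A'$ with $L\equiv\phi^*L'$. Let $\nu$ be the degree of $C\to C'=\phi(C)$. The curve $C'$ generates $A'$ and has degree $d/\nu$.

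If $\nu\ge2$, then Lemma 2.3 and (5.1) give$$p_a(C)-1\le\frac{d^2}{8(n-1)}+c_3(n)\,d .$$
By (2.2), this implies $p_a(C)<\pi(d,n)$ when $d$ is large in terms of $n$.

If $\nu=1$ and $d$ is large in terms of $n$, then $p_a(C)\le p_a(C')\le\pi(d,n)$ by Theorem 5.1. Suppose that $p_a(C)=\pi(d,n)$. Then $C\to C'$ is an isomorphism, and $C'$ lies on a surface $S'$ of product type. By Lemma 2.4, $C'$ is ample on $S'$.

The map $\pi_1(S')\to\pi_1(A')$ is surjective, so the surface $\phi^{-1}(S')$ is connected. Its ample divisor $\phi^{-1}(C')$ is then connected as well. But $\phi^{-1}(C')\to C'$ is an étale covering which has the section $C$, so it has degree one. Thus $\phi$ is an isomorphism, $L$ is principal, and $C$ lies on a surface of product type.

Finally, Lemma 2.4 provides smooth generating curves of genus $\pi(d,n)$ for all $d\ge6n-5$. $\square$

*Proof of Theorem 1.3.* The inequality follows from part 2 of Theorem 1.5 and from Proposition 2.7 with $\sigma=4n-6$.

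For the second statement, let $\Gamma$ be a smooth curve of genus $n$ which is a double cover of an elliptic curve $E$. Let $(A,L)$ be its Jacobian, which is indecomposable. The cover is ramified, so pull-back embeds $E$ in $A$, with $\deg_LE=2$. The surface $S=\Gamma+E$ generates $A$.

In the notation of Lemma 2.2, the map $p$ is the norm $A\to E$. It has degree $4$ on $E$ and degree $2$ on $\Gamma$. Hence $\deg L_1=1/2$ and $q^*L_2\cdot\Gamma=n-1$. Formula (2.1), applied to the curve $q(\Gamma)$, gives $\deg_LS\le4(n-1)$. By Lemma 2.5, there are generating curves of arbitrarily large degree $d$ and of genus greater than $d^2/(8n-8)$.

For $n=3$ we apply Lemma 2.5 to the theta divisor, which has degree $6$. $\square$

*Proof of Theorem 1.4.* The variety $A$ is simple, so all its surfaces are geometrically non-degenerate. By Theorem 1.6, their degree is at least
$$\sigma=\bigl\lceil n(n-1)\chi(L)^{2/n}\bigr\rceil .$$
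The inequality follows from Proposition 2.7.

The Jacobian of a very general curve $\Gamma$ of genus $n$ has endomorphism ring $\mathbb Z$. By Poincaré's formula, the surface $\Gamma+\Gamma$ has degree $n(n-1)$. Lemma 2.5 then shows that the constant $2n(n-1)$ cannot be increased. $\square$
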